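\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label={\rm (\arabic*)}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\dist{{\rm dist}}
\def\htop{h_{\rm top}}
\def\df{\mathfrak d}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\V{\mathcal V}
\def\A{\mathcal A}

\begin{document}

\title{Measures of maximal entropy for singular flows:\\ a short proof by first returns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Liu proved that a $C^\infty$ flow with positive entropy on a closed
three-manifold has finitely many ergodic measures of maximal entropy, and that
these measures are rapidly mixing for an open and dense set of such flows.
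Singularities are allowed. We give a short proof of both statements. In place of a
global symbolic model we use the first return map to a subset of finitely many
small discs. Its Markov property comes from an overlap argument, and
hyperbolicity enters only through a finite-time growth condition on the linear
Poincar\'e flow. Strong positive recurrence is proved by counting arcs. Rapid
mixing then follows from the existing theory of Gibbs--Markov flows.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two basic questions about a chaotic flow are how many measures of maximal entropy
it has and how fast they mix. For smooth flows in dimension three, Li and Liu
\cite{LL} addressed both questions with no restriction on the zeros of the vector
field. This paper gives a short proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{LL}}]\label{thm.main}
Let $M$ be a closed three-dimensional manifold.
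\begin{enumerate}
\item A $C^\infty$ flow on $M$ with positive topological entropy has finitely
many ergodic measures of maximal entropy.
\item Among the $C^\infty$ flows on $M$ with positive topological entropy, there
is a $C^\infty$-open and dense set of flows all of whose ergodic measures of
maximal entropy are rapidly mixing.
\end{enumerate}
\end{thm}

A measure $\mu$ is \emph{rapidly mixing} for a flow $\varphi_t$ if for each $q>0$
there are $m$ and $C$ such that
\[
\Big|\int F\cdot (G\circ\varphi_t)\,d\mu-\int F\,d\mu\int G\,d\mu\Big|
\le C\|F\|_{C^m}\|G\|_{C^m}|t|^{-q}
\]
for all $F,G\in C^m(M)$ and $t\ne0$. We abbreviate ``measure of maximal entropy''
to MME.

\subsection{Singular flows}

Flow boxes shrink near a zero of the vector field. Li and Liu compensate by
rescaling sections and charts, following Liao. Buzzi, Crovisier, Lima, Luo and
Yang \cite{BCLLY} independently proved part (1) by rescaling the metric. Without
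singularities, part (1) is due to Zang \cite{Zan}; see also \cite{BLY}. The
corresponding theorem for surface diffeomorphisms is in \cite{BCS22}.

We do not rescale. We require the speed to exceed $e^{-m}$ at a point where
hyperbolicity is observed in time $m$. Estimates over time $m$ already lose a
factor exponential in $m$, so singularities cause no further loss.

\subsection{Symbolic dynamics for non-uniformly hyperbolic systems}

Both \cite{LL} and \cite{BCLLY} use Sarig's construction \cite{Sar13}, in the form
developed for flows in \cite{LS,BCL,LMN}. It passes through Pesin charts, coarse
graining, an inverse theorem and a Bowen--Sinai refinement, and it codes all
$\chi$-hyperbolic measures at once. Theorem~\ref{thm.main} needs less, and we
construct the following model directly.

\begin{theorema}\label{thm.A}
Let $\mu$ be an ergodic MME of a $C^\infty$ flow with positive entropy on a closed
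three-manifold. Then $\mu$ is the image, under an injective equivariant map, of
the suspension of a Gibbs measure on a two-sided full shift with at most countably
many symbols. The map and the roof function satisfy the H\"older estimate
\eqref{eq.holder}, and the roof function has finite moments of all orders.
\end{theorema}

The closest earlier construction is that of Climenhaga, Luzzatto and Pesin
\cite{CLP} for surface diffeomorphisms. They obtain first return towers by
saturating part of a Pesin block with the branches of its ``almost returns''. Our
admissible passages and our overlap argument are modelled on theirs. They work
inside a domain bounded by invariant manifolds of periodic points; we show that no
such domain is needed. Related ideas appear in the nice sets of \cite{RL}, the
nested sets of \cite{Pin}, and the use of free monoids in \cite{Cli}.

\subsection{Strong positive recurrence}

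Strong positive recurrence, introduced for diffeomorphisms in \cite{BCS25}, says
that measures of almost maximal entropy give definite mass to a fixed Pesin block.
In \cite{LL} it is deduced from a theorem on entropy and Lyapunov exponents
\cite{BCS22b,Bur24,Zan}. We prove the version we need (Theorem~\ref{thm.spr}) by
Yomdin's method \cite{Yom}, in the elementary form available for curves (compare
\cite{Bur12}). The idea of splitting orbits into expanding and non-expanding
blocks is from \cite{BCS22b,Bur24}, and Proposition~\ref{pro.yomdin} is close to
the entropy bound of \cite{BLY}.

\subsection{Rate of mixing}

Li and Liu adapt Dolgopyat's estimates \cite{Dol} to countable Markov shifts with
a spectral gap. A full shift makes this unnecessary, because the results of
Melbourne \cite{Mel07,Mel18} and B\'alint--Butterley--Melbourne \cite{BBM} apply
as they stand. As in \cite{LL}, the open and dense condition is the good
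asymptotics of Field, Melbourne and T\"or\"ok \cite{FMT}. We include a direct
proof of its genericity in dimension three.

\subsection{Plan of the proof}

Let $H_m$ be the set of points of speed greater than $e^{-m}$ at which every
normal vector grows by a factor $e^{\chi m}$ in time $m$ or in time $-m$. This is
a finite-time form of Ma\~n\'e's quasi-Anosov condition \cite{Man}. It is open and
involves no splitting. It gives a maximum principle for the distance between
nearby orbits, and shadowing follows.

We then consider orbit segments between small discs. A segment is admissible if it
is close to one segment with a good future and to another with a good past. The
first property passes to initial pieces and the second to final pieces. So the
overlap of two admissible segments is admissible, and an orbit that can be cut
into admissible segments has a finest such decomposition. This gives an injective
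Markov coding.

Measures of almost maximal entropy visit the discs at good times with a definite
frequency. Together with the coding, this gives finiteness and the tail estimate
for return times.

Apart from textbook facts we use four published results: Newhouse's semicontinuity
theorem, the Ledrappier--Young entropy formula, the uniqueness and Gibbs property
of equilibrium states on countable shifts, and the mixing theorem of \cite{BBM}.
Each is stated before it is used. We use no result of \cite{LL}, and we do not
reprove its global coding theorem or its results on potentials and star flows.

\subsection{Outline}

Part~\ref{part.coding} constructs the coding: \S\,\ref{sec.prelim} introduces the
sets $H_m$, \S\,\ref{sec.shadow} proves shadowing, and \S\,\ref{sec.coding} proves
the Markov property. Part~\ref{part.three} treats three-dimensional flows:
\S\,\ref{sec.spr} proves strong positive recurrence, \S\,\ref{sec.finite} proves
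finiteness and Theorem~\ref{thm.A}, and \S\,\ref{sec.mixing} proves rapid mixing.
Two routine computations are in the appendix.

\part{Symbolic dynamics by first returns}\label{part.coding}

\section{Preliminaries}\label{sec.prelim}

Theorem~\ref{thm.main} does not depend on the metric, so we regard $M$ as a
submanifold of a Euclidean space with the induced metric. We fix a $C^\infty$
vector field $X$. The letter $Y$ denotes a field in a $C^\infty$ neighborhood of
$X$, which will be reduced finitely many times. All objects refer to $Y$ and its
flow $\varphi_t$, with a superscript when needed. Constants in this part are
uniform in $Y$.

\subsection{Orbits near a curve}

If $Y(x)\ne0$, let $N_x$ be the orthogonal complement of $Y(x)$ in $T_xM$, and let
$\Pi$ be the orthogonal projection onto it. The linear Poincar\'e flow is
$\psi_t=\Pi\circ d\varphi_t|_N$. Fix $L\ge1$ with $\|\nabla Y\|\le L$. Then
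\[
\|d\varphi_t\|\le e^{L|t|},\qquad \|\psi_t\|\le e^{L|t|},\qquad
|Y(\varphi_tx)|\ge e^{-L|t|}|Y(x)|.
\]
The next two facts hold with a constant $C_0$ depending only on $X$.

\emph{Sliding.} If $d(x,y)\le|Y(x)|/C_0$, then the local orbit of $y$ meets the
normal disc at $x$ in one point $\exp_xv$, $v\in N_x$. It does so within time
$C_0d(x,y)/|Y(x)|$, and $|v|\le C_0d(x,y)$.

\emph{The normal equation} (compare Liao \cite{Liao}). Let $c$ be a $C^1$ curve of
regular points, with \emph{defect} $\df(t)=|c'(t)-Y(c(t))|$. Let
$v(t)\in N_{c(t)}$, and assume $\df,|v|\le|Y(c)|/C_0$. Write $D/dt=\Pi\nabla_t$
and $Av=\Pi\nabla_vY$. The curve $y=\exp_cv$ is a reparametrized orbit,
$y'=(1+\alpha)Y(y)$, exactly when $v$ solves an equation
\begin{equation}\label{eq.ode}
\frac{Dv}{dt}=Av+R(t,v).
\end{equation}
Here $R$ is continuous, it is smooth in $v$, and
\begin{equation}\label{eq.R}
|R|\le C_0\Big(\df+\frac{|v|^2}{|Y(c)|}\Big),\qquad
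|\alpha|\le C_0\frac{\df+|v|}{|Y(c)|}.
\end{equation}
When $c$ is an orbit, $Dv/dt=Av$ is the equation of $\psi_t$. See the appendix.

\subsection{Hyperbolicity in finite time}

Fix $\chi>0$ and put $\lambda=\chi/3$.

\begin{dfn}
For an integer $m\ge1$, let $H_m$ be the set of $x\in M$ such that
$|Y(x)|>e^{-m}$ and
\[
\max\{|\psi_mv|,|\psi_{-m}v|\}>e^{\chi m}|v|\qquad\text{for all }v\in N_x\setminus\{0\}.
\]
\end{dfn}

The condition $x\in H_m^Y$ is open in $(Y,x)$.

\begin{lem}\label{lem.convex}
There are $Q\ge L+1+\chi$ and $m_*$ with the following property. Let $m\ge m_*$,
and let $c$ be a curve on $[t-m,t+m]$ with $\df\le e^{-Qm}$ and
$\dist(c(t),H_m)\le2e^{-Qm}$. Then $|Y(c(t))|\ge e^{-m}/2$, and:
\begin{enumerate}
\item every solution of $Dv/dt=Av+f$ satisfies
\[
|v(t)|\le\tfrac12e^{-2\lambda m}\max|v(t\pm m)|+e^{(L+1)m}\sup|f|;
\]
\item if $c$ is an orbit, every solution of \eqref{eq.ode} with
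$|v(t)|\le e^{-Qm}$ exists on the whole interval and satisfies
$|v(t)|\le\frac12e^{-2\lambda m}\max|v(t\pm m)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa$ denote constants depending only on $X$. Take $x\in H_m$ within
$3e^{-Qm}$ of $c(t)$. For $|s|\le m$, Gronwall's inequality gives
$d(c(t+s),\varphi_sx)\le e^{(\kappa-Q)m}$, while
$|Y(\varphi_sx)|\ge e^{-(L+1)m}$. So for large $Q$ we have
$|Y(c)|\ge e^{-\kappa m}$ throughout, and $|Y(c(t))|\ge e^{-m}/2$.

In the ambient space, $Dv/dt=Av$ reads $v'=(A+\Pi')v$. The first and second
derivatives of $x\mapsto\Pi_x$ are $O(|Y|^{-1})$ and $O(|Y|^{-2})$. Hence the
coefficients of this equation along $c$ and along the orbit of $x$ are bounded,
and they differ by at most $e^{(\kappa-Q)m}$. So do the solution operators, after
increasing $\kappa$. For large $Q$, the solution operator $\Psi$ along $c$
therefore satisfies $\max|\Psi_{\pm m}v|\ge\frac12e^{\chi m}|v|$ on $N_{c(t)}$.
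Variation of constants gives
\[
|v(t)|\le2e^{-\chi m}\max|v(t\pm m)|+2me^{Lm}\sup|f|.
\]
Take $m_*$ with $e^{\lambda m_*}\ge8$. This proves (1), even with $\frac14$ in
place of $\frac12$.

In (2), Gronwall's inequality gives $|v|\le e^{(L+1)m}|v(t)|$ on the interval.
Thus $f=R$ satisfies
$e^{(L+1)m}\sup|f|\le e^{\kappa m}|v(t)|^2\le\frac12|v(t)|$ for large $Q$, and
this term can be absorbed.
\end{proof}

Put $K=2+Q/\lambda$. Given an integer $m_0\ge m_*$, define for $a\ge0$
\[
H(a)=\bigcup_{m_0\le m<m_0+1+a/K}H_m,\qquad
\Lambda=\{x:\varphi_tx\in H(|t|)\text{ for all }t\in\bR\}.
\]
The condition $x\in H^Y(a)$ is open in $(Y,x,a)$. The Borel set $\Lambda$ plays
the role of a Pesin block.

\section{Shadowing lemma}\label{sec.shadow}

\subsection{Passages}

Fix $m_0$, and fix points $o_1,\dots,o_k$ that lie on distinct non-periodic orbits
of $X$ and belong to $H_m^X$ for all large $m$. From now on $C$ denotes constants
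that may depend on these data but not on the small number $\rho>0$. Put
\[
B_i(a)=\exp_{o_i}\{v\in N_{o_i}:|v|<a\},\qquad B(a)=\bigcup_iB_i(a),\qquad B=B(\rho).
\]
The \emph{segment} $(z,\tau)$ is the curve $t\mapsto\varphi_tz$, $0\le t\le\tau$.
We write $\delta(t)=\min\{t,\tau-t\}$. A segment is a \emph{passage} if $\tau>0$
and both its ends are in $B$; it may also cross $B$ in between.

All statements in this part assume that $\rho$ is small and that $Y$ is close to
$X$, depending on $\rho$. By the choice of the $o_i$, all passages then have length
at least $T$, where $T$ is as large as we wish.

\begin{dfn}
A segment $(z',\tau')$ is \emph{$a$-close} to $(z,\tau)$ if there is $\vartheta$
with $|\vartheta|\le a$, $|\tau+\vartheta-\tau'|\le a$ and
\[
d(\varphi_tz,\varphi_{t+\vartheta}z')\le ae^{-\lambda\delta(t)}\qquad(0\le t\le\tau).
\]
A passage $(z,\tau)$ is \emph{hyperbolic} if for each $t\in[0,\tau]$ there is an
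integer $m=m(t)$ with
\[
m_0\le m\le m_0+2+\delta(t)/K\qquad\text{and}\qquad
\dist(\varphi_tz,H_m)\le e^{-Qm}.
\]
\end{dfn}

For $a\le1$, closeness is symmetric and transitive up to replacing $a$ by $Ca$.
Along a hyperbolic passage, the choice of $K$ gives
\begin{equation}\label{eq.temper}
e^{Qm(t)}\le Ce^{\lambda\delta(t)}\qquad\text{and}\qquad
|Y(\varphi_tz)|^{-1}\le Ce^{\lambda\delta(t)}.
\end{equation}

\subsection{Contraction and shadowing}

When passages are concatenated, we call their endpoints \emph{cuts}.

\begin{lem}\label{lem.contract}
Let a segment $\gamma$ be the concatenation of hyperbolic passages
$\gamma_1,\dots,\gamma_n$. Let a segment $\gamma'$ be the concatenation of
passages $\gamma_j'$ that are $\rho^{1/3}$-close to the $\gamma_j$. Then $\gamma'$
is $C\rho$-close to $\gamma$, and the times of corresponding cuts differ by at
most $C\rho$. The constant does not depend on $n$.
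\end{lem}

\begin{proof}
Write $\gamma=(z,\tau)$ and $\gamma'=(z',\tau')$. By \eqref{eq.temper} we can slide
each $\gamma_j'$ onto the normal discs along $\gamma_j$. The results agree at the
cuts. We get a solution $v$ of \eqref{eq.ode} along $\gamma$ with
$|v(t)|\le e^{-Qm(t)}$, and a function $s$ with
$\exp v(t)=\varphi_{s(t)}z'$ and $s'=1+\alpha$. Corresponding cuts lie in the same
disc. So at a cut $t$ of $\gamma$ we have $|v(t)|\le C\rho$, and $s(t)$ is within
$C\rho$ of the corresponding cut of $\gamma'$.

Let $\delta$ now refer to $\gamma$. This only increases it, so \eqref{eq.temper}
and the bound on $m(t)$ remain true. Put $u(t)=|v(t)|e^{2\lambda\delta(t)}$. If
$\delta(t)\ge m(t)$, Lemma~\ref{lem.convex}(2) gives $u(t)\le\frac12\max u$. If
$\delta(t)<m(t)$, then $\delta(t)\le2m_0+4$, and Gronwall's inequality from the
nearer end gives $u(t)\le C\rho$. Hence $\max u\le C\rho$.

By \eqref{eq.R} and \eqref{eq.temper}, $|\alpha|\le C\rho e^{-\lambda\delta}$.
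With $\vartheta=s(\tau/2)-\tau/2$ we get
$|s(t)-t-\vartheta|\le C\rho e^{-\lambda\delta(t)}$, and both claims follow.
\end{proof}

\begin{lem}\label{lem.shadow}
Let $(\gamma_j)_{j\in\bZ}$ be a periodic sequence of hyperbolic passages, each
ending in the disc where the next begins. Then some orbit is divided into
consecutive segments $\gamma_j'$ that have their ends in $B(C\rho)$ and are
$C\rho$-close to the $\gamma_j$.
\end{lem}

\begin{proof}
Run through the $\gamma_j$, and interpolate within time $1$ of each cut. This gives
a periodic $C^1$ curve $c$, within $C\rho$ of the passages. Its defect is at most
$C\rho$ and vanishes where $\delta>1$; here $\delta$ is the distance to the nearest
cut. If $[t-m(t),t+m(t)]$ meets $\{\delta\le1\}$, then $m(t)\le C$. So
Lemma~\ref{lem.convex} applies at every $t$.

Let $v$ be a periodic solution of $Dv/dt=Av+f$, where
$|f|\le be^{-3\lambda\delta}$, and put $u=|v|e^{2\lambda\delta}$.
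Lemma~\ref{lem.convex}(1) and \eqref{eq.temper} give
\[
u(t)\le\tfrac12\max u+be^{(L+1+3\lambda)m(t)-\lambda\delta(t)}\le\tfrac12\max u+Cb.
\]
Thus $|v|\le C_1be^{-2\lambda\delta}$. In particular, the homogeneous equation has
no nonzero periodic solution. So each continuous periodic $f$ has a unique periodic
solution $v=Sf$, and the operator $S$ is compact.

If $|v|\le a\rho e^{-2\lambda\delta}$ and $a^2\rho\le1$, then \eqref{eq.R} gives
$|R(t,v)|\le C_2\rho e^{-3\lambda\delta}$. Take $a=C_1C_2$. By Schauder's theorem,
$v\mapsto SR(\cdot,v)$ has a fixed point with $|v|\le a\rho e^{-2\lambda\delta}$.
Then $\exp_cv$ is a reparametrized orbit with
$|\alpha|\le C\rho e^{-\lambda\delta}$. Slide it onto the discs at the cuts, and
choose $\vartheta$ at the middle of each passage as in the previous proof.
\end{proof}

\section{Coding for singular flows}\label{sec.coding}

\subsection{Words and chains}

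\begin{dfn}
A passage $(z,\tau)$ is \emph{forward good} if $z\in B(\rho^2)$ and
$\varphi_tz\in H(t+1)$ for $0\le t\le\tau$. It is \emph{backward good} if
$\varphi_\tau z\in B(\rho^2)$ and $\varphi_{\tau-t}z\in H(t+1)$ for
$0\le t\le\tau$. A passage is \emph{admissible} if it is $\sqrt\rho$-close to a
forward good passage and to a backward good passage. We call these its
\emph{witnesses}.
\end{dfn}

\begin{lem}\label{lem.words}
Admissible passages are hyperbolic. A passage that is $\rho^{2/5}$-close to an
admissible passage $\gamma$ is admissible and is $C\rho$-close to $\gamma$.
\end{lem}

\begin{proof}
Let $\gamma'=(z,\tau)$ be $\rho^{2/5}$-close to $\gamma$, possibly equal to it. It
is $C\rho^{2/5}$-close to both witnesses of $\gamma$. For $t\le\tau/2$, the
forward witness places $\varphi_tz$ within $C\rho^{2/5}e^{-\lambda t}$ of
$H(t+2)$. So $\dist(\varphi_tz,H_m)\le e^{-Qm}$ for some $m$ between $m_0$ and
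$m_0+2+t/K$. For $t\ge\tau/2$ use the backward witness. Thus $\gamma'$ is
hyperbolic. By Lemma~\ref{lem.contract}, $\gamma$ and its witnesses are
$C\rho$-close to $\gamma'$.
\end{proof}

It follows that $\sqrt\rho$-closeness is an equivalence relation on admissible
passages. Its classes are called \emph{words}. The witnesses of a passage belong to
its word. Words are open sets of passages, so there are at most countably many.

\begin{dfn}
A \emph{chain} is an orbit together with a division of the whole time axis into
admissible passages. The set $\Gamma\subset B$ consists of all cut points of all
chains.
\end{dfn}

\begin{lem}\label{lem.inner}
Let $z\in B(C\rho)$ be the common end of two consecutive segments, each
$C\rho$-close to an admissible passage. Then $z\in B(\rho/4)$. In particular,
$\Gamma\subset B(\rho/4)$.
\end{lem}

\begin{proof}
Say $z\in B_i(C\rho)$. Take $m\ge m_*$ with $o_i\in H_m$. The segment after $z$ is
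$C\rho$-close to a passage starting in $B_i(\rho^2)$, and the segment before $z$ is
$C\rho$-close to one ending there. Hence
\[
d(\varphi_{\pm m}z,\varphi_{\pm m}o_i)\le C\rho+e^{Lm}\rho^2,
\]
with $C$ independent of $m$. Let $v$ solve \eqref{eq.ode} along the orbit of $o_i$,
with $\exp v(0)=z$. If $\rho$ is small in terms of $m$, sliding gives
$|v(\pm m)|\le C\rho$, with $C$ still independent of $m$. By
Lemma~\ref{lem.convex}(2), $|v(0)|\le Ce^{-2\lambda m}\rho$. We fix $m$ so that
this is less than $\rho/4$, and choose $\rho$ afterwards.
\end{proof}

Put $\theta=e^{-\lambda}$.

\begin{lem}\label{lem.holder}
Suppose that two chains contain the same string of words
$\mathbf u\mathbf v\mathbf w$, where $\mathbf u$ and $\mathbf w$ each have at least
$n\ge0$ words. Let $(z,\tau)$ and $(z',\tau')$ be the segments corresponding to
$\mathbf v$. Then
\begin{equation}\label{eq.holder}
|\tau-\tau'|+\sup_{-1\le t\le\tau+1}d(\varphi_tz,\varphi_tz')\le C\rho\,\theta^n.
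\end{equation}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem.contract} to the two segments of
$\mathbf u\mathbf v\mathbf w$. It gives $\vartheta$, with $|\vartheta|$ and
$|\tau+\vartheta-\tau'|$ at most $C\rho$, such that
$d(\varphi_tz,\varphi_{t+\vartheta}z')\le C\rho\theta^n$ for $-1\le t\le\tau+1$.
The points $z,z'$ lie on one transverse disc, and so do
$\varphi_\tau z,\varphi_{\tau'}z'$. Taking $t=0$ and $t=\tau$ therefore improves
both time bounds to $C\rho\theta^n$.
\end{proof}

A sequence of words is \emph{compatible} if each word ends in the disc where the
next begins.

\begin{lem}\label{lem.realize}
A bi-infinite sequence of words that is a pointwise limit of periodic compatible
sequences is the sequence of words of exactly one chain.
\end{lem}

\begin{proof}
Uniqueness follows from \eqref{eq.holder}. Choose one passage in each word. For a
periodic sequence, Lemma~\ref{lem.shadow} gives segments $C\rho$-close to the
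chosen passages. They are passages by Lemma~\ref{lem.inner}, and they lie in the
required words by Lemma~\ref{lem.words}. In general, take a limit of such chains.
The cuts stay in the closure of $B(\rho/4)$, and $C\rho$-closeness passes to the
limit.
\end{proof}

\subsection{The Markov property}

The next lemma is the central step.

\begin{lem}\label{lem.markov}
\begin{enumerate}
\item If an orbit meets $\Gamma$, the set of all its visits to $\Gamma$ defines a
chain.
\item If two passages of chains lie in the same word, their visits to $\Gamma$
divide them into the same string of words.
\end{enumerate}
\end{lem}

\begin{proof}
We first make an observation. Let $\gamma,\gamma'$ lie in the same word, and divide
$\gamma$ at some interior visits to $\Gamma$. Each such visit is in $B(\rho/4)$ and
occurs at a time $t$ with $\delta(t)\ge T$. There $\gamma'$ passes within
$C\rho e^{-\lambda T}$ of $\gamma$. As $T$ is large, $\gamma'$ crosses $B$ at a
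time $t+O(\rho)$. The resulting pieces of $\gamma'$ are $C\rho$-close to those of
$\gamma$, because $\delta$ for a piece is at most $\delta$ for the whole.

(1) The orbit carries a chain, so its visits are unbounded in both directions. They
are at least $T$ apart. Let $b<c$ be consecutive visit times. The time $b$ is a cut
of some chain, and the next cut $d$ of that chain is a visit. So $[b,d]$ is
admissible and $d\ge c$. By the observation, $[b,c]$ is $C\rho$-close to an initial
piece of the forward witness of $[b,d]$, and this piece is a forward good passage.
In the same way $c$ is the end of an admissible passage $[a,c]$ with $a\le b$. So
$[b,c]$ is $C\rho$-close to a final piece of the backward witness of $[a,c]$, which
is backward good. Hence $[b,c]$ is admissible.

(2) Call the passages $\gamma,\gamma'$, and divide $\gamma$ at all its visits. The
pieces are admissible by (1). By the observation and Lemma~\ref{lem.words},
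$\gamma'$ divides into pieces in the same words. Inserting the new cuts in the
chain of $\gamma'$ gives a chain, so they are visits to $\Gamma$. By symmetry
$\gamma'$ has no more visits than $\gamma$.
\end{proof}

A \emph{letter} is a word that contains a passage between consecutive visits to
$\Gamma$. By Lemma~\ref{lem.markov}(2), any passage of a chain that lies in a
letter is a first return to $\Gamma$. Let $\mathcal G$ be the directed graph with
vertices $1,\dots,k$ whose edges are the letters, each going from its initial disc
to its final disc.

Let $(\Sigma,\sigma)$ be the shift on the bi-infinite edge paths in a strongly
connected component of $\mathcal G$. Lemma~\ref{lem.realize} assigns a chain to
each $x\in\Sigma$. Let $(\pi(x),r(x))$ be its passage of index $0$. Finally, let
$U_i$ be the open ball of radius $\rho^3$ about $o_i$, and put $U=\bigcup_iU_i$.

\begin{thm}\label{thm.coding}
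\begin{enumerate}
\item The map $(x,t)\mapsto\varphi_t\pi(x)$ is an injective equivariant Borel map
from the suspension of $\Sigma$ with roof $r$ into $M$. Different components have
disjoint images.
\item Let $\nu$ be ergodic, with $\nu(U_i\cap\Lambda)>0$. Then $\nu$ is the image
of the suspension of an ergodic measure $\omega$ on the shift of the component of
$i$. This measure charges the paths starting at $i$, and
\[
\nu(U\cap\Lambda)\le2\Big/\int r\,d\omega .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Continuity of $\pi$ and $r$ follows from \eqref{eq.holder}. The cuts of a chain
of letters are exactly its visits to $\Gamma$. So the orbit determines the cuts,
and hence the letters.

(2) A point of $U_j\cap\Lambda$ slides, within time $1$, to a point
$z\in B_j(\rho^2)$ with $\varphi_tz\in H(|t|+1)$ for all $t$. A segment between two
such points is both forward and backward good, and so it is admissible. Almost
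every orbit contains such points in $B_i$ at arbitrarily large positive and
negative times. Therefore all such points on the orbit belong to $\Gamma$.

By Lemma~\ref{lem.markov}(1), the visits to $\Gamma$ define a path in $\mathcal G$.
It passes through $i$ infinitely often in both directions, so it lies in the
component of $i$. By uniqueness in Lemma~\ref{lem.realize}, the orbit is in the
image of that component, and $\nu$ lifts. Visits to $\Gamma$ have frequency
$1/\int r\,d\omega$, and each time spent in $U\cap\Lambda$ is within $1$ of a
visit. This gives the inequality.
\end{proof}

A \emph{loop at $i$} is a finite path from $i$ to $i$ that avoids $i$ in between.
The full shift on the loops at $i$ is the system induced by $\Sigma$ on the paths
that start at $i$ and return there infinitely often in both directions. We keep the
notation $\pi,r$ for its coding map and its roof, the length of a loop. Item (1)
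and \eqref{eq.holder} hold for this shift too.

\part{Three-dimensional flows}\label{part.three}

In this part $\dim M=3$, $h=\htop(X)>0$ and $\chi=h/8$. Measures are invariant
probability measures.

\section{Strong positive recurrence}\label{sec.spr}

This section proves the following theorem.

\begin{thm}\label{thm.spr}
\begin{enumerate}
\item If $\mu$ is an MME of $X$, then $\mu$-a.e.\ point lies in $H_m^X$ for all
large $m$, and $\mu(\Lambda^X)\to1$ as $m_0\to\infty$.
\item Let $Y_n\to X$ in the $C^\infty$ topology. Let $\nu_n$ be ergodic for $Y_n$,
with $\liminf h_{\nu_n}(Y_n)\ge h$ and $\nu_n\to\mu$. Then $\mu$ is an MME of $X$,
and for every $m_0\ge m_*$ and every open set $V$,
\[
\liminf_{n\to\infty}\nu_n(V\cap\Lambda^{Y_n})\ge\mu(V\cap\Lambda^X).
\]
\end{enumerate}
\end{thm}

\subsection{Two classical theorems}

\begin{thm}[Newhouse \cite{New}]\label{thm.newhouse}
Metric entropy is upper semicontinuous jointly in the $C^\infty$ diffeomorphism and
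the invariant measure. In particular, MMEs exist and $\htop$ is upper
semicontinuous in the $C^\infty$ topology.
\end{thm}

Ledrappier and Young \cite[Proposition 7.2.1 and Corollary 7.2.2]{LY} show that the
unstable conditional measures of leafwise Bowen balls decay at the rate of the
entropy, as the radius tends to zero. Restricting to a set where the convergence is
uniform gives the following.

\begin{thm}[Ledrappier--Young]\label{thm.LY}
Let $\nu$ be an ergodic measure of a $C^\infty$ diffeomorphism $G$, with exactly
one positive exponent. Let $\nu(Z)>0$ and $\zeta>0$. Then there are
$\varepsilon'>0$ and a compact smooth arc $W$ in an unstable manifold with the
following property. For all large $n$, a cover of $Z\cap W$ by subarcs $J$ with
${\rm length}(G^jJ)\le\varepsilon'$ for $0\le j<n$ has at least
$e^{n(h_\nu(G)-\zeta)}$ elements.
\end{thm}

By Ruelle's inequality, an ergodic measure $\nu$ of $Y$ with positive entropy has
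one positive exponent and one negative exponent, besides the zero exponent of the
flow direction. It gives no mass to singularities or periodic orbits. Let $E^u,E^s$
be its unstable and stable lines, and let $\hat\nu$ be its lift to the projective
tangent bundle along $E^u$.

\subsection{Counting arcs}

Fix an integer $\ell\ge2$. An \emph{$\varepsilon$-curve} is a smooth map $c$ on
$[0,1]$ whose derivatives of orders $1,\dots,\ell$ are bounded by $\varepsilon$.
For an interval $J\subset[0,1]$, let $c_J$ be $c|_J$ reparametrized affinely by
$[0,1]$. If $c$ is an $\varepsilon$-curve, so is $c_J$.

\begin{lem}\label{lem.yomdin}
Suppose that $|c^{(\ell)}|\le a\varepsilon$ with $a\ge1$, and let $y$ be a point.
Each of the sets $\{|c-y|\le\varepsilon\}$ and $\{|c'|\le\varepsilon\}$ is covered
by at most $C_\ell a^{1/(\ell-1)}$ intervals $J$ for which $c_J$ is an
$\varepsilon$-curve.
\end{lem}

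\begin{proof}
Let $u=c-y$ or $u=c'$. Divide $[0,1]$ into $\lceil a^{1/(\ell-1)}\rceil$ equal
intervals. On each of them, $u$ is within $\varepsilon$ of a Taylor polynomial $P$
of degree less than $\ell$. The set $\{|P|\le2\varepsilon\}$ consists of at most
$\ell$ intervals $J$, and $|u|\le3\varepsilon$ on them. In both cases $c_J$ has
oscillation at most $6\varepsilon$, and $|c_J^{(\ell)}|\le\varepsilon$. By the
Landau--Kolmogorov inequality, the intermediate derivatives are at most
$C_\ell'\varepsilon$. Divide $J$ into $\lceil C_\ell'\rceil$ equal parts.
\end{proof}

For $S>0$, consider the set of tangent lines
\[
O_S^Y=\{(x,E):\|d\varphi_t|_E\|<e^{hS/2}\text{ for }0\le t\le S\}.
\]
Membership is an open condition on $(Y,x,E)$.

\begin{pro}\label{pro.yomdin}
Given $\zeta>0$, there are arbitrarily large $S$ with the following property. For
$Y$ close enough to $X$, every ergodic measure $\nu$ of $Y$ with positive entropy
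satisfies
\[
h_\nu(Y)\le h-\frac h2\,\hat\nu(O_S^Y)+3\zeta .
\]
\end{pro}

\begin{proof}
Choose $\ell$, and then $q$, so that
$C_\ell(2e^{Lq})^{1/(\ell-1)}\le e^{\zeta q}$. Put $g=\varphi_q$. For an
$\varepsilon$-curve $c$ in $M$, the chain rule gives
$|(gc)^{(\ell)}|\le e^{Lq}\varepsilon+O(\varepsilon^2)$, uniformly for $Y$ near
$X$. Fix $\varepsilon$ so that this is at most $2e^{Lq}\varepsilon$. Let $p$ be
large, and put $S=pq$. For $Y$ close to $X$ there is a set $F$ of at most
$e^{(h+\zeta)S}$ points such that every $x\in M$ has some $y\in F$ with
$|g^jx-g^jy|\le\varepsilon$ for $1\le j\le p$.

Let $c$ be an immersed $\varepsilon$-curve. Call $J$ \emph{$n$-tame} if $(g^jc)_J$
is an $\varepsilon$-curve for $0\le j\le n$. We have two bounds.
\begin{enumerate}[label=(\alph*)]
\item The interval $[0,1]$ is covered by $e^{(h+2\zeta)S}$ $p$-tame intervals.
Indeed, for each $y\in F$, apply the first case of Lemma~\ref{lem.yomdin} $p$
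times, with centers $g^jy$.
\item The set $\{t:(c(t),\bR c'(t))\in O_S\}$ is covered by $e^{(h/2+2\zeta)S}$
$p$-tame intervals. Indeed, first divide $[0,1]$ into $\lceil e^{hS/2}\rceil$ equal
parts. After reparametrizing a part, $|(g^jc)'|\le\varepsilon$ on this set for all
$j\le p$, and further subdivision preserves this bound. Now apply the second case
of Lemma~\ref{lem.yomdin} $p$ times.
\end{enumerate}
Put $G=\varphi_S$, and let $0\le\beta\le1$. Consider the parameters $t$ whose
tangent line is in $O_S$ under at least $\beta n$ of the iterates
$G^0,\dots,G^{n-1}$. There are at most $2^n$ choices for the set of these iterates.
Use (b) at these iterates and (a) at the others. The parameters in question are
then covered by
\[
2^ne^{(h+2\zeta-\beta h/2)Sn}
\]
$pn$-tame intervals. Dividing each into $\lceil\varepsilon/\varepsilon'\rceil$ parts
makes the lengths of the first $n$ images at most $\varepsilon'$.

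Almost every $G$-ergodic component of $\nu$ has entropy $Sh_\nu(Y)$. Choose one
whose lift gives $O_S$ mass at least $\hat\nu(O_S)$. Let $\beta<\hat\nu(O_S)$, or
$\beta=0$ if this mass is zero. By Birkhoff's theorem there is a set $Z$, of
positive measure for this component, on which $E^u$ visits $O_S$ at least $\beta n$
times in the first $n$ iterates, for all $n$ beyond a fixed bound. The arc $W$ of
Theorem~\ref{thm.LY} is a finite union of immersed $\varepsilon$-curves, tangent to
$E^u$ on $Z$. Hence
\[
Sh_\nu(Y)-\zeta\le\log2+(h+2\zeta-\beta h/2)S.
\]
As $S$ is large, the proposition follows on letting $\beta\to\hat\nu(O_S)$.
\end{proof}

\subsection{The mass of the block}

For an integer $j\ge1$, put
\[
\mathcal E_j^Y=\{x:\varphi_tx\notin H_m\text{ for some }m\ge j\text{ and some }|t|\le Km\}.
\]

\begin{lem}\label{lem.tight}
For a sequence as in Theorem~\ref{thm.spr}(2),
$\lim_{j\to\infty}\limsup_{n\to\infty}\nu_n(\mathcal E_j^{Y_n})=0$.
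\end{lem}

\begin{proof}
The sets $\mathcal E_j$ decrease with $j$. So it suffices to prove the claim along
a further subsequence of any given subsequence. We may thus assume that the
unstable lifts $\hat\nu_n$ converge to a measure $\hat\mu$, and that the stable
lifts converge too. By Theorem~\ref{thm.newhouse}, $\mu$ is an MME. Hence it gives
no mass to singularities.

\smallskip
\noindent\emph{Step 1: the exponents of $\hat\mu$.} The exponent
$\lim\frac1t\log\|d\varphi^X_t|_E\|$ is at least $h/2$ for $\hat\mu$-a.e.\ $(x,E)$.
Otherwise there is $\beta>0$ with $\hat\mu(O_S^X)>\beta$ for all large $S$. For
each such $S$, openness gives $\hat\nu_n(O_S^{Y_n})>\beta$ for large $n$. This
contradicts Proposition~\ref{pro.yomdin} with $\zeta=\beta h/12$.

By recurrence, the flow direction has exponent zero. So $E\ne\bR X(x)$ almost
everywhere. Applying recurrence to the angle between these lines shows that
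$\Pi E$ has the same exponent under $\psi^X$ as $E$ has under $d\varphi^X$. This
exponent is at least $4\chi$.

\smallskip
\noindent\emph{Step 2: uniformity in $n$.} Let $\eta>0$ be small. Choose $S$ and
$\iota>0$ so that the open condition
\[
|Y(x)|>\iota,\qquad E\ne\bR Y(x),\qquad\|\psi_S|_{\Pi E}\|>e^{3\chi S}
\]
has $\hat\mu$-mass greater than $1-\eta^2$ for $Y=X$. For large $n$, it then has
$\hat\nu_n$-mass greater than $1-\eta^2$ for $Y=Y_n$. By the maximal ergodic
inequality, for $x$ outside a set of $\nu_n$-measure $2\eta$, the orbit of
$(x,E^u)$ violates the condition for time at most $2\eta a$ in every interval
$[-a,a]$.

Fix such an $x$, and let $I$ be an interval of length $m$ in
$[-(K+1)m,(K+1)m]$. The function $\Phi(s)=\log\|\psi_s|_{\Pi E^u}\|$ is
$L$-Lipschitz. So its increment over $I$ is at least
\[
\frac1S\int_I\big(\Phi(s+S)-\Phi(s)\big)\,ds-LS
\ \ge\ 3\chi m-2\eta(K+1)(3\chi+L)m-LS .
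\]
Also, each time in $I$ is within $3\eta(K+1)m$ of a time with speed greater than
$\iota$. Suppose that $\eta$ is small in terms of $K,L,\chi$, and that
$m\ge j(\eta)$, with $j(\eta)$ large and independent of $n$. Then $\Pi E^u$ grows
by at least $e^{2\chi m}$ over $I$, and the speed exceeds $e^{-m}$ on $I$.
Reversing time and discarding another set of measure $2\eta$, we get that
$\Pi E^s$ shrinks by at least this factor over $I$.

\smallskip
\noindent\emph{Step 3: conclusion.} Let $|t|\le Km$, and write a nonzero
$v\in N_{\varphi_tx}$ as $v^u+v^s$ along $\Pi E^u$ and $\Pi E^s$. If
$|v^u|\ge|v^s|$, then
\[
|\psi_mv|\ge(e^{2\chi m}-1)|v^u|\ge\tfrac12(e^{2\chi m}-1)|v|>e^{\chi m}|v|.
\]
Otherwise the same holds for $\psi_{-m}$. Thus $\varphi_tx\in H_m$, and
$\nu_n(\mathcal E_{j(\eta)}^{Y_n})\le4\eta$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.spr}]
(1) Apply Lemma~\ref{lem.tight} to a constant sequence, and then use the ergodic
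decomposition. This gives $\mu(\mathcal E_j^X)\to0$. If
$x\notin\mathcal E_{m_0}$, then $\varphi_tx\in H_m$ with
$m=\max\{m_0,\lceil|t|/K\rceil\}$, so $x\in\Lambda$.

(2) For $j\ge m_0$, let
$V_j^Y=\{x\in V:\varphi_tx\in H(|t|)\text{ for }|t|\le Kj\}$. Membership is open in
$(Y,x)$, and $V_j^X\supset V\cap\Lambda^X$. Hence
$\liminf_n\nu_n(V_j^{Y_n})\ge\mu(V\cap\Lambda^X)$. Taking $m=\lceil|t|/K\rceil$ for
$|t|>Kj$ shows that $V_j\setminus\mathcal E_j\subset V\cap\Lambda$. Let
$j\to\infty$ and use Lemma~\ref{lem.tight}.
\end{proof}

\section{Finiteness of measures of maximal entropy}\label{sec.finite}

\subsection{Finiteness}

We use the following result on countable shifts. Uniqueness is from
\cite[Theorems 1.1 and 1.2]{BS}, and the Gibbs property is from
\cite[Chapter 2]{MU}; see also \cite{Sar03}. Sinai's lemma, recalled in the
appendix, reduces it to one-sided shifts.

\begin{thm}\label{thm.gibbs}
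Let $\Sigma$ be the edge shift of a strongly connected graph with finitely many
vertices and at most countably many edges. Let $r\colon\Sigma\to[1,\infty)$ satisfy,
for all $n\ge0$,
\begin{equation}\label{eq.roof}
|r(x)-r(y)|\le C\theta^n\qquad\text{if }x_j=y_j\text{ for }|j|\le n.
\end{equation}
Suppose that $h'>0$, and that $h_\omega(\sigma)\le h'\int r\,d\omega$ for every
invariant $\omega$ with $\int r\,d\omega<\infty$. Then at most one such $\omega$
gives equality. If there is one, it is a Gibbs measure:
\[
\omega[x_0,\dots,x_{n-1}]\asymp e^{-h'r_n(x)},\qquad r_n=\sum_{j<n}r\circ\sigma^j,
\]
and the logarithm of the Jacobian of its one-sided marginal is uniformly H\"older
on one-cylinders.
\end{thm}

By Theorem~\ref{thm.coding}(1) and Abramov's formula, our shifts and loop shifts
satisfy the hypothesis with $h'=\htop(Y)$. The lift of an MME gives equality.

\begin{proof}[Proof of Theorem~\ref{thm.main}(1)]
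Otherwise there are distinct ergodic MMEs $\mu_n$ of $X$ converging to an MME
$\mu$. By Theorem~\ref{thm.spr}(1), choose $m_0$ with $\mu(\Lambda)>0$. Then choose
a non-periodic point $o_1$ in the support of $\mu|_\Lambda$ that lies in $H_m$ for
all large $m$. Construct the coding with $k=1$ and $Y=X$. Since
$\mu(U_1\cap\Lambda)>0$, Theorem~\ref{thm.spr}(2) gives $\mu_n(U_1\cap\Lambda)>0$
for large $n$. All these measures lift to the same full shift. By
Theorem~\ref{thm.gibbs} they coincide, which is a contradiction.
\end{proof}

\subsection{Tails of the return time}

Let $\mu_1,\dots,\mu_k$ be the ergodic MMEs of $X$. Choose $m_0$ with
$\mu_i(\Lambda^X)>0$ for all $i$. Choose a $\mu_i$-typical point $o_i$ in the
support of $\mu_i|_{\Lambda^X}$. These points lie on distinct non-periodic orbits
and belong to $H_m^X$ for all large $m$. For the rest of the paper we fix $\rho$,
and a neighborhood $\V$ of $X$ in which Part~\ref{part.coding} applies. Constants
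may now depend on $Y$, unless stated otherwise.

Put $c_0=\frac12\min_i\mu_i(U_i\cap\Lambda^X)>0$. After reducing $\V$, there is
$\varepsilon_0\in(0,h)$ such that, for all $Y\in\V$ and all ergodic $\nu$,
\begin{equation}\label{eq.gap}
h_\nu(Y)>h-\varepsilon_0\quad\Longrightarrow\quad\nu(U\cap\Lambda^Y)>c_0 .
\end{equation}
Indeed, a sequence of counterexamples would accumulate on a convex combination of
the $\mu_i$, contradicting Theorem~\ref{thm.spr}(2).

\begin{pro}\label{pro.tower}
Let $Y\in\V$ satisfy $\htop(Y)>h-\varepsilon_0/2$, and let $\nu$ be an ergodic MME
of $Y$. Then, for some vertex $i$, $\nu$ lifts to a Gibbs measure on the full shift
on the loops at $i$, and the roof has finite moments of all orders.
\end{pro}

The case $Y=X$ is Theorem~\ref{thm.A}.

\begin{proof}
By \eqref{eq.gap}, $\nu(U_i\cap\Lambda)>0$ for some $i$. So $\nu$ lifts to a measure
$\omega$ on the shift $\Sigma$ of the component of $i$. By
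Theorem~\ref{thm.gibbs}, $\omega$ is a Gibbs measure.

Fix vertices $j,j'$ of this component and a path from $j'$ to $j$. For large $n$,
take any $N$ letters from $j$ to $j'$ that contain a passage of length in
$[n,n+1]$. Follow each by the fixed path, and concatenate the resulting $N$ closed
paths independently, with equal probabilities. This defines an ergodic measure
$\omega'$ on $\Sigma$ with $\int r\,d\omega'\ge n/C$. The corresponding measure
$\nu'$ of the flow has entropy at least $(\log N)/(n+C)$.

For large $n$, Theorem~\ref{thm.coding}(2) gives $\nu'(U\cap\Lambda)\le c_0$. So
\eqref{eq.gap} forces $N\le e^{(h-\varepsilon_0)(n+C)}$. By the Gibbs property,
\[
\omega(n\le r\le n+1)\le Ce^{(h-\varepsilon_0)n}e^{-\htop(Y)n}\le Ce^{-\varepsilon_0n/2}.
\]

Let $R$ be the number of edges until the next visit to $i$. By the Gibbs property,
given any finite path, the vertex $i$ is reached within $k$ further steps with
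probability bounded below. Hence $\omega(R>n)$ decays exponentially. For every
$q\ge1$,
\[
\Big\|\sum_{n<R}r\circ\sigma^n\Big\|_{q}\le\sum_{n\ge0}\|r\|_{2q}\,\omega(R>n)^{1/(2q)}<\infty .
\]
The measure induced by $\omega$ on the loop shift is a lift of $\nu$. It is a Gibbs
measure by Theorem~\ref{thm.gibbs}, and the last estimate gives the moments of its
roof.
\end{proof}

\section{Rapid mixing}\label{sec.mixing}

\subsection{A criterion in terms of periods}

The following is a special case of \cite[Theorem 3.1]{BBM}; the definitions are
also given in \cite[\S\S\,3--4]{Mel18}. Our hypothesis implies their absence of
approximate eigenfunctions.

\begin{thm}[B\'alint--Butterley--Melbourne]\label{thm.BBM}
Let $\A$ be at most countable, and let $\omega$ be a Gibbs measure on $\A^\bZ$ as
in Theorem~\ref{thm.gibbs}. Let $r\ge1$ depend only on the coordinates $x_j$ with
$j\ge0$, satisfy \eqref{eq.roof}, and have finite moments of all orders.

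Suppose that there is a finite set $\A_0\subset\A$ for which there are no constants
$C,\xi>0$ with the following property: for arbitrarily large $|b|$, with
$n=\lfloor\xi\log|b|\rfloor$, some $\phi\in\bR$ and some function $u$ of modulus one
satisfy
\begin{equation}\label{eq.approx}
\big|e^{ibr_n}\,u\circ\sigma^n-e^{i\phi}u\big|\le C/|b|\qquad\text{on }\A_0^\bZ .
\end{equation}
Then for each $q$ there are $m$ and $C$ such that, in the suspension flow, the
correlation of observables $v,w$ at time $t>1$ is at most $C\|v\|_m\|w\|_mt^{-q}$.
Here $\|v\|_m$ is the least bound, for the flow derivatives $\partial_t^jv(x,t)$
with $0\le j\le m$, on their size and on their H\"older constant in $x$ in the sense
of \eqref{eq.roof}, uniformly in $t$.
\end{thm}

For finite strings $\ba,\bb$ of loops at a vertex, let $\tau_\ba$ be the length of
one period $\ba$ of the orbit $\ba^\infty$. Let $\tau_N$ be the length of one period
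$\ba^N\bb$ of the orbit $(\ba^N\bb)^\infty$. We say that $\ba,\bb$ have \emph{good
asymptotics} if
\begin{equation}\label{eq.good}
\tau_N=N\tau_\ba+\kappa+(E+o(1))\beta^N
\end{equation}
for some real $\kappa$, $E\ne0$ and $0<|\beta|<1$. This is a special case of the
notion in \cite{FMT}, and the next argument follows theirs.

\begin{pro}\label{pro.criterion}
In Proposition~\ref{pro.tower}, suppose that two strings of loops at $i$ have good
asymptotics. Then $\nu$ is rapidly mixing.
\end{pro}

\begin{proof}
By Sinai's lemma we may move $\pi(x)$ along its orbit by a H\"older time of size
$O(\rho)$ so that $r$ depends only on the future. This preserves the periods, the
moments and the bound $r\ge1$. It also preserves \eqref{eq.holder} for
$0\le t\le r$, with a larger constant and $\sqrt\theta$ in place of $\theta$. Hence
the lift $v$ of $F\in C^{m+1}(M)$ satisfies $\|v\|_m\le C\|F\|_{C^{m+1}}$.

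Let $\A_0$ consist of the loops in $\ba$ and $\bb$, and suppose that
\eqref{eq.approx} holds for arbitrarily large $|b|$. If $x\in\A_0^\bZ$ has period
$\ell$, apply \eqref{eq.approx} at $x,\sigma^nx,\dots,\sigma^{(\ell-1)n}x$. This
gives $|e^{ibnr_\ell(x)}-e^{i\ell\phi}|\le C\ell/|b|$. Use this for $\ba^\infty$,
$(\ba^N\bb)^\infty$ and $(\ba^{N+1}\bb)^\infty$. The first two symbolic periods add
up to the third, so $\phi$ cancels:
\[
|e^{ibn\Delta_N}-1|\le CN/|b|,\qquad
\Delta_N=\tau_{N+1}-\tau_N-\tau_\ba=\big(E(\beta-1)+o(1)\big)\beta^N.
\]
For large $|b|$ there is $N=O(\log|b|)$ with $|\beta|/2\le|bn\Delta_N|\le1$. The
left side is then bounded below while the right side tends to zero, a
contradiction.

So Theorem~\ref{thm.BBM} applies and gives the estimate for $t>1$. For $t<-1$,
exchange the two observables. For $|t|\le1$ the estimate is trivial.
\end{proof}

\subsection{Good asymptotics for three-dimensional flows}

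\begin{lem}\label{lem.homoclinic}
After reducing $\V$, for each $i$ and each $Y\in\V$ there are strings $\ba,\bb$ of
loops at $i$ such that $\ba^\infty$ codes a hyperbolic periodic orbit and
$\ba^\infty\bb\,\ba^\infty$ codes a transverse homoclinic orbit of it. Both orbits,
and $\tau_\ba$, depend continuously on $Y$.
\end{lem}

\begin{proof}
The measure $\mu_i$ has positive entropy and lifts to the loop shift at $i$. So for
$X$ there are two distinct loops $\ba,\bb$ at $i$. Their finitely many letters have
witnesses, which are $C\rho$-close to each other. Goodness is an open condition. So
for $Y$ near $X$ the witnesses continue to good passages that are
$\sqrt\rho$-close, and they define words for $Y$.

Lemma~\ref{lem.realize} gives a chain of $Y$ for each sequence of $\ba$'s and
$\bb$'s. By uniqueness, this chain depends continuously on $Y$. By
Lemma~\ref{lem.markov}(2), $\ba$ and $\bb$ split into strings of loops for $Y$ that
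do not depend on the chain. We denote these strings by the same symbols.

By \eqref{eq.holder}, the orbit $\ba^\infty\bb\,\ba^\infty$ is asymptotic to the
periodic orbit $\ba^\infty$ in both directions. The two orbits are distinct for $X$
by injectivity, and hence for nearby $Y$. Lemma~\ref{lem.convex}(1) applies at every
point of these orbits. It shows that a bounded solution $v(t)=\psi_tv(0)$ satisfies
$\sup|v|\le\frac12\sup|v|$, and so vanishes. Therefore the periodic orbit has no
multiplier of modulus one. It is a saddle because it has a homoclinic orbit. A
nonzero normal vector tangent to both invariant manifolds along the homoclinic
orbit would give a bounded solution, so the intersection is transverse.
\end{proof}

\begin{pro}\label{pro.generic}
For each $i$, these strings have good asymptotics for all $Y$ in an open and dense
subset of $\V$.
\end{pro}

\begin{proof}
Let $\lambda_s,\lambda_u$ be the multipliers of the periodic orbit over time
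$\tau_\ba$. The number $\log|\lambda_s\lambda_u|$ is the integral of
${\rm div}\,Y$ over this period. It can be changed by adding a small field that
vanishes on the orbit. So $|\lambda_s\lambda_u|\ne1$ is an open and dense condition.
Reversing time if necessary, we assume $|\lambda_s\lambda_u|>1$.

\smallskip
\noindent\emph{Step 1: coordinates.} At a point of the periodic orbit, take a small
transverse disc containing its local strong stable and strong unstable curves. Use
coordinates $(s,u)$ in which these curves are the axes. The Poincar\'e map $P$ over
one period preserves the axes, and its return time equals $\tau_\ba$ on them. So
\[
P(s,u)=\big(s\,a(s,u),\,u\,b(s,u)\big),\qquad
\text{return time}=\tau_\ba+su\,g(s,u),
\]
where $a,b,g$ are smooth, $a(0)=\lambda_s$ and $b(0)=\lambda_u$. Take the disc so
small that $|a|$ and $|b|^{-1}$ are uniformly less than one, and that its flow tube
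over one period stays away from some point $y$ of the homoclinic orbit.

The homoclinic orbit has backward crossings $(0,u_j^*)=P^{-j}(0,u_0^*)$, $j\ge0$.
From $(0,u_0^*)$ it passes through $y$ and arrives at a point $(s^*,0)$ with
$s^*\ne0$. Let $G=(G_1,G_2)$ be the local transition map along this arc, and let
$\Theta$ be its time. Transversality says that $\partial_uG_2(0,u_0^*)\ne0$.

\smallskip
\noindent\emph{Step 2: the periods.} By \eqref{eq.holder}, there is $N_0$ with the
following property. For large $N$, one period of $(\ba^N\bb)^\infty$ consists of
$n=N-N_0$ iterates of $P$, through points $(s_j,u_j)$ with $0\le j\le n$, followed
by $G$. Moreover $(s_0,u_0)\to(s^*,0)$ and $(s_n,u_n)\to(0,u_0^*)$. Thus
\[
\tau_N=n\tau_\ba+\Theta(s_n,u_n)+\sum_{j<n}s_ju_j\,g(s_j,u_j).
\]
The numbers $s_j$ and $u_{n-j}$ decay exponentially in $j$, uniformly in $n$.
Forming the products of $a$ and of $b$ along the orbit, we get
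$|s_j|\asymp|\lambda_s|^j$ and $|u_{n-j}|\asymp|\lambda_u|^{-j}$. By dominated
convergence, $s_n/\lambda_s^n$ has a nonzero limit.

Since $|\lambda_s\lambda_u|>1$, we have $G_2(s_n,u_n)=u_0=o(s_n)$. Hence
$u_n-u_0^*=(\xi+o(1))s_n$, where $\xi=-\partial_sG_2/\partial_uG_2$ at $(0,u_0^*)$.
Also $|s_{n-j}u_{n-j}/s_n|\le C|\lambda_s\lambda_u|^{-j}$. Dominated convergence now
gives
\[
\frac{\tau_N-n\tau_\ba-\Theta(0,u_0^*)}{s_n}\longrightarrow
E_0=(\partial_s\Theta+\xi\,\partial_u\Theta)(0,u_0^*)
+\sum_{j\ge1}\frac{u_j^*\,g(0,u_j^*)}{a(0,u_1^*)\cdots a(0,u_j^*)} .
\]
If $E_0\ne0$, then \eqref{eq.good} holds with $\beta=\lambda_s$.

\smallskip
\noindent\emph{Step 3: perturbation.} The local strong manifolds vary continuously
with $Y$ in every $C^\ell$ topology. So, locally, all the data above can be chosen
to vary continuously. The series converges locally uniformly, and therefore
$E_0\ne0$ is an open condition.

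For density, replace $Y$ by $(1+\epsilon f)Y$. Here $f$ is supported in a small ball
about $y$, away from the tube, and vanishes on the transition arc. This changes
$\Theta$ but not $P$, $g$ or $G$. It changes $E_0$ by
$-\epsilon\int df(d\varphi_tw)\,dt$, where $w=(1,\xi)$ and the integral is taken
along the transition arc. The vector $d\varphi_tw$ is transverse to the arc, so $f$
can be chosen to make the integral nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(2)]
Let $\mathcal X^+$ be the set of $C^\infty$ vector fields with positive entropy. By
Lemma~\ref{lem.homoclinic}, all fields near an element of $\mathcal X^+$ have a
transverse homoclinic orbit, and hence positive entropy. So $\mathcal X^+$ is open.
By Theorem~\ref{thm.newhouse} and Baire's theorem, the continuity points of $\htop$
are dense in it.

Let $X\in\mathcal X^+$ be a continuity point. Reduce $\V$ so that
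$\htop(Y)>h-\varepsilon_0/2$ on $\V$. Let $\V_X'$ be the intersection of the $k$
open and dense subsets of $\V$ given by Proposition~\ref{pro.generic}. By
Propositions~\ref{pro.tower} and~\ref{pro.criterion}, every ergodic MME of every
$Y\in\V_X'$ is rapidly mixing. The union of the sets $\V_X'$ is open and dense in
$\mathcal X^+$.
\end{proof}

\appendix
\section{Standard proofs}

\begin{proof}[Sliding and the normal equation]
In normal coordinates at $x$, on the ball of radius $|Y(x)|/C$, the field differs
from the constant $Y(x)$ by at most $|Y(x)|/10$. This gives the sliding statement.

For $y=\exp_cv$, identify $T_yM$ with $T_cM$ by parallel transport. Then
\[
y'=c'+\nabla_tv+O(|v|^2)(|c'|+|\nabla_tv|),\qquad
Y(y)=Y(c)+\nabla_vY+O(|v|^2).
\]
Differentiating $\langle v,Y(c)\rangle=0$ determines the component of $\nabla_tv$
along $Y(c)$. It is $O(|v||c'|/|Y(c)|)=O(|v|)$. So $y'=(1+\alpha)Y(y)$ is a linear
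system in $-\alpha|Y(c)|$ and $Dv/dt$, whose matrix is close to the identity. Its
component along $Y(c)$ gives $|\alpha||Y(c)|=O(\df+|v|)$. Its normal component gives
$Dv/dt=(1+\alpha)Av+O(\df+|v|^2)$. This proves \eqref{eq.ode} and \eqref{eq.R}.

Along an orbit, a vector $w=d\varphi_tw_0$ satisfies $\nabla_tw=\nabla_wY$. Writing
$w=v+aY$ with $v\in N$, we get $\Pi\nabla_tv=\Pi\nabla_vY$.
\end{proof}

\begin{proof}[Sinai's lemma]
Fix a past ending at each vertex. Let $x^*$ be $x$ with its negative coordinates
replaced by the appropriate fixed past, and put
\[
\varsigma(x)=\sum_{n\ge0}\big(r(\sigma^nx)-r(\sigma^nx^*)\big).
\]
By \eqref{eq.holder}, the $n$-th term is $O(\rho\theta^n)$, so $|\varsigma|\le C\rho$.
Splitting the sum at $n/2$ shows that $\varsigma$ satisfies \eqref{eq.roof} with
$\sqrt\theta$ in place of $\theta$. The function
$r^+=r-\varsigma+\varsigma\circ\sigma$ depends only on the coordinates $x_j$ with
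$j\ge0$. The map $\pi^+(x)=\varphi_{\varsigma(x)}\pi(x)$ satisfies
$\varphi_{r^+(x)}\pi^+(x)=\pi^+(\sigma x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} P. B\'alint, O. Butterley and I. Melbourne, Polynomial decay of
correlations for flows, including Lorentz gas examples, {\it Comm. Math. Phys.},
{\bf 368} (2019), 55--111.

\bibitem{Bur12} D. Burguet, Symbolic extensions in intermediate smoothness on
surfaces, {\it Ann. Sci. \'Ec. Norm. Sup\'er.}, {\bf 45} (2012), 337--362.

\bibitem{Bur24} D. Burguet, Maximal measure and entropic continuity of Lyapunov
exponents for $C^r$ surface diffeomorphisms with large entropy, {\it Ann. Henri
Poincar\'e}, {\bf 25} (2024), 1485--1510.

\bibitem{BLY} D. Burguet, C. Luo and D. Yang, Effective SPR property for surface
diffeomorphisms and three-dimensional vector fields, arXiv:2512.03515.

\bibitem{BCL} J. Buzzi, S. Crovisier and Y. Lima, Symbolic dynamics for large
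non-uniformly hyperbolic sets of three dimensional flows, {\it Adv. Math.},
{\bf 479} (2025), 110410.

\bibitem{BCLLY} J. Buzzi, S. Crovisier, Y. Lima, C. Luo and D. Yang, Symbolic
dynamics for non-uniformly hyperbolic flows, arXiv:2608.14095.

\bibitem{BCS22} J. Buzzi, S. Crovisier and O. Sarig, Measures of maximal entropy
for surface diffeomorphisms, {\it Ann. of Math.}, {\bf 195} (2022), 421--508.

\bibitem{BCS22b} J. Buzzi, S. Crovisier and O. Sarig, Continuity properties of
Lyapunov exponents for surface diffeomorphisms, {\it Invent. Math.}, {\bf 230}
(2022), 767--849.

\bibitem{BCS25} J. Buzzi, S. Crovisier and O. Sarig, Strong positive recurrence
and exponential mixing for diffeomorphisms, arXiv:2501.07455.

\bibitem{BS} J. Buzzi and O. Sarig, Uniqueness of equilibrium measures for
countable Markov shifts and multidimensional piecewise expanding maps, {\it Ergodic
Theory Dynam. Systems}, {\bf 23} (2003), 1383--1400.

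\bibitem{Cli} V. Climenhaga, Specification and towers in shift spaces, {\it Comm.
Math. Phys.}, {\bf 364} (2018), 441--504.

\bibitem{CLP} V. Climenhaga, S. Luzzatto and Ya. Pesin, SRB measures and Young
towers for surface diffeomorphisms, {\it Ann. Henri Poincar\'e}, {\bf 23} (2022),
973--1059.

\bibitem{Dol} D. Dolgopyat, Prevalence of rapid mixing in hyperbolic flows,
{\it Ergodic Theory Dynam. Systems}, {\bf 18} (1998), 1097--1114.

\bibitem{FMT} M. Field, I. Melbourne and A. T\"or\"ok, Stability of mixing and
rapid mixing for hyperbolic flows, {\it Ann. of Math.}, {\bf 166} (2007), 269--291.

\bibitem{LY} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms.
II, {\it Ann. of Math.}, {\bf 122} (1985), 540--574.

\bibitem{LL} M. Li and X. Liu, Thermodynamic formalism for singular flows,
arXiv:2604.26936.

\bibitem{Liao} S. Liao, Standard systems of differential equations, {\it Acta Math.
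Sinica}, {\bf 17} (1974), 100--109, 175--196, 270--295.

\bibitem{LMN} Y. Lima, J. C. Mongez and J. P. Nascimento, Symbolic dynamics for
non-uniformly hyperbolic flows in high dimension, arXiv:2509.09050.

\bibitem{LS} Y. Lima and O. Sarig, Symbolic dynamics for three-dimensional flows
with positive topological entropy, {\it J. Eur. Math. Soc.}, {\bf 21} (2019),
199--256.

\bibitem{Man} R. Ma\~n\'e, Quasi-Anosov diffeomorphisms and hyperbolic manifolds,
{\it Trans. Amer. Math. Soc.}, {\bf 229} (1977), 351--370.

\bibitem{MU} R. D. Mauldin and M. Urba\'nski, {\it Graph directed Markov systems},
Cambridge Tracts in Mathematics 148, Cambridge University Press, 2003.

\bibitem{Mel07} I. Melbourne, Rapid decay of correlations for nonuniformly
hyperbolic flows, {\it Trans. Amer. Math. Soc.}, {\bf 359} (2007), 2421--2441.

\bibitem{Mel18} I. Melbourne, Superpolynomial and polynomial mixing for semiflows
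and flows, {\it Nonlinearity}, {\bf 31} (2018), R268--R316.

\bibitem{New} S. E. Newhouse, Continuity properties of entropy, {\it Ann. of
Math.}, {\bf 129} (1989), 215--235.

\bibitem{Pin} V. Pinheiro, Expanding measures, {\it Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire}, {\bf 28} (2011), 889--939.

\bibitem{RL} J. Rivera-Letelier, A connecting lemma for rational maps satisfying a
no-growth condition, {\it Ergodic Theory Dynam. Systems}, {\bf 27} (2007),
595--636.

\bibitem{Sar03} O. Sarig, Existence of Gibbs measures for countable Markov shifts,
{\it Proc. Amer. Math. Soc.}, {\bf 131} (2003), 1751--1758.

\bibitem{Sar13} O. Sarig, Symbolic dynamics for surface diffeomorphisms with
positive entropy, {\it J. Amer. Math. Soc.}, {\bf 26} (2013), 341--426.

\bibitem{Yom} Y. Yomdin, Volume growth and entropy, {\it Israel J. Math.}, {\bf 57}
(1987), 285--300.

\bibitem{Zan} Y. Zang, Measures of maximal entropy for $C^\infty$
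three-dimensional flows, arXiv:2503.21183.

\end{thebibliography}

\end{document}
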